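\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert#1\rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label={\normalfont(\alph*)}}

\subjclass{46H10, 47L10 (primary); 46E15, 46H40, 47L20 (secondary).}
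\keywords{Calkin algebra, uniqueness of algebra norm, $C(K)$-space, $L_1$-space, quantitative factorization, Riesz product.}

\begin{document}

\title[Calkin algebra norms beyond scattered spaces]{Rademacher factorizations and Calkin algebra norms beyond scattered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Calkin algebra of $C_0(K)$ has a unique complete algebra norm for every locally compact Hausdorff space $K$. Its essential norm is minimal for a class of spaces that includes the fragmentable compacta and the continuous images of Valdivia compacta. The main tool for minimality is a quantitative factorization of the Rademacher operator through every non-compact operator defined on $C_0(K)$. We deduce that the Calkin algebras of $C[0,1]$ and $L_1[0,1]$ have a unique algebra norm. Minimality does not hold for all $K$: it fails for a $C(K)$-space with few operators and, under the continuum hypothesis, for $\ell_\infty$.
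\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Algebra norms on Calkin algebras.}

An \emph{algebra norm} is a submultiplicative norm, not necessarily complete, on a real or complex algebra. It is \emph{minimal} if every algebra norm dominates a positive multiple of it, and \emph{maximal} if every algebra norm is dominated by a multiple of it. An algebra has a \emph{unique (complete) algebra norm} if all its (complete) algebra norms are equivalent. We study these properties for the Calkin algebra $\Q(X)=\B(X)/\mathscr{K}(X)$ of a Banach space $X$, with the essential norm $\norm{\cdot}_e$. Throughout, $K$ is an infinite locally compact Hausdorff space.

Meyer \cite{Me} proved that $\Q(X)$ has a unique algebra norm for $X=c_0$ and $X=\ell_p$, $1\le p<\infty$, and Ware \cite{Wa} added many further spaces. Johnson and Phillips obtained the same conclusion for $L_p[0,1]$, $1<p<\infty$ (see \cite[Section 1]{AL}), and the case $p=1$ is recorded as apparently open in \cite[Section 1.4]{CF}. The survey \cite{Sk} gives more background. Building on work of Arnott and Laustsen \cite{AL}, Acuaviva \cite[Theorem 1.1]{Ac} showed that if $K$ is scattered, then the essential norm on $\Q(C_0(K))$ is minimal, and hence is the unique complete algebra norm.

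The later results for non-scattered $K$ that we know of concern the \emph{weak} Calkin algebra $\B(X)/\mathscr{W}(X)$, where $\mathscr{W}$ denotes the weakly compact operators. Its quotient norm is minimal for $X=L_1(\mu)$ and for $X=C(K)$ with $K$ extremally disconnected, by Acuaviva and Nasseri \cite{AN}. It is also minimal for compact metrizable $K$, by Caro-Montoya, Casta\~no-Mar\'in and N\'u\~nez-Alarc\'on \cite{CCN}. These theorems say nothing about the ideal $\mathscr{W}/\mathscr{K}$ of $\Q(C_0(K))$. When $K$ is not scattered, this ideal is non-zero and has square zero. The Calkin algebra is then not semisimple, and the usual method of factoring idempotents is not available.

Our first result removes the assumption on $K$ from the statement about complete norms. A normed algebra is \emph{incompressible} if all its continuous injective homomorphisms into normed algebras are bounded below.

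\begin{theorem}\label{th:complete}
Let $K$ be any locally compact Hausdorff space and $\tn{\cdot}$ any algebra norm on $\Q(C_0(K))$. Then there are an algebra norm $q$ and a constant $C$ such that $q\le C\norm{\cdot}_e$ and $q\le C\tn{\cdot}$. Consequently, $\Q(C_0(K))$ has a unique complete algebra norm, and its essential norm is minimal if and only if $\Q(C_0(K))$ is incompressible.
\end{theorem}

For a Banach space $Y$ and $\theta>0$, we call $\Lambda\subset B_{Y^*}$ a \emph{sequential $\theta$-norming set} if $\sup_{y^*\in\Lambda}|y^*(y)|\ge\theta\norm{y}$ for all $y\in Y$, and every sequence in $\Lambda$ has a subsequence which is weak$^*$ convergent in $Y^*$. Our main result on minimality is the following.

\begin{theorem}\label{th:minimal}
Suppose that both of the following conditions hold.
\begin{enumerate}
\item\label{it:domain} Either $K$ is scattered, or $C[0,1]$ is a quotient of $C_0(K)$.
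\item\label{it:range} Either $C_0(K)$ has a sequential $\theta$-norming set for some $\theta>0$, or it contains a copy of $\ell_\infty$.
\end{enumerate}
Then the essential norm on $\Q(C_0(K))$ is minimal.
\end{theorem}

Write $\widehat K$ for $K$ if it is compact, and for its one-point compactification otherwise.

\begin{corollary}\label{cor:classes}
The essential norm on $\Q(C_0(K))$ is minimal whenever $\widehat K$ is fragmentable or is a continuous image of a Valdivia compact space.
\end{corollary}

The first class contains the scattered, the metrizable, the Eberlein and the Radon--Nikod\'ym compacta. The second contains the Corson compacta, the cubes $[0,1]^\Gamma$ and the compact groups. Together with automatic continuity, our methods settle the uniqueness-of-norm problem for the Calkin algebras of $C[0,1]$ and $L_1[0,1]$.

\begin{theorem}\label{th:unique}
Let $X=C(K)$ with $K$ compact and metrizable, or let $X$ be an infinite-dimensional space $L_1(\mu)$. Then $\Q(X)$ has a unique algebra norm.
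\end{theorem}

Unlike Theorem \ref{th:complete}, Theorem \ref{th:minimal} does not extend to all $K$.

\begin{theorem}\label{th:counter}
\leavevmode
\begin{enumerate}
\item\label{it:zfc} There is, in \textsf{ZFC}, a compact Hausdorff space $K$ such that the essential norm on $\Q(C(K))$ is not minimal.
\item\label{it:ch} Under the continuum hypothesis \textup{(\textsf{CH})}, the essential norm on $\Q(\ell_\infty)$ is not minimal.
\end{enumerate}
\end{theorem}

We do not have a characterization of the spaces $K$ for which minimality holds, and we leave the following open.

\begin{question}
Can Theorem \ref{th:counter}\ref{it:ch} be proved in \textsf{ZFC}?
\end{question}

Two further conclusions of \cite{Ac} turn out to characterize scattered spaces. An algebra norm has \emph{Bonsall's minimality property} if no other algebra norm lies pointwise below it. An incompressible algebra is \emph{uniformly incompressible} if the lower bound can be chosen to depend only on the norm of the homomorphism.

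\begin{theorem}\label{th:bonsall}
The following are equivalent.
\begin{enumerate}
\item $K$ is scattered.
\item Some algebra norm on $\Q(C_0(K))$ has Bonsall's minimality property.
\item $\Q(C_0(K))$ is uniformly incompressible.
\end{enumerate}
\end{theorem}

\subsection{Quantitative factorizations of the Rademacher operator.}

The use of factorizations with norm control in these problems follows Johnson and Phillips and the papers \cite{AL,Ac}. In \cite{Ac}, the operator being factored is the identity on $c_0$. That operator does not factor through any weakly compact operator, so we need a substitute.

Let $\Delta=\{-1,1\}^\N$, with Haar probability measure $m$ and coordinate functions $r_n$. Define
\[
R:C(\Delta)\to c_0,\quad Rg=\Bigl(\int gr_n\,dm\Bigr)_{n=1}^\infty,
\qquad
\rho:\ell_1\to L_1(m),\quad \rho e_n=r_n .
\]
Neither operator is compact, because $R^*e_n=r_nm$ and $\norm{r_n-r_k}_1=1$ for $n\ne k$. The operator $\rho$ appears in the work of Johnson, Pisier and Schechtman \cite{JPS} on closed ideals of $\B(L_1)$.

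\begin{theorem}\label{th:fact}
Let $Y$ be a Banach space and let $T:C_0(K)\to Y$ be non-compact.
\begin{enumerate}
\item There are $U\in\B(Y,\ell_\infty)$ and $V\in\B(C(\Delta),C_0(K))$ such that
\[
UTV-R\ \text{ is compact}\quad\text{and}\quad\norm{U}\norm{V}\le\frac{20}{\norm{T}_e}.
\]
\item If $Y$ has a sequential $\theta$-norming set, then the same holds with $U\in\B(Y,c_0)$ and the bound $20/(\theta\norm{T}_e)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:factL1}
Let $Y$ be a Banach space and let $T:Y\to L_1(\mu)$ be non-compact. Then there are $U\in\B(L_1(\mu),L_1(m))$ and $V\in\B(\ell_1,Y)$ such that $UTV-\rho$ is compact and $\norm{U}\norm{V}\le10/\norm{T}_e$.
\end{theorem}

\section{Organization}

In Section \ref{sec:prelim} we reduce Theorems \ref{th:fact} and \ref{th:factL1} to a statement about bounded sets of measures, Theorem \ref{th:measures}. That statement is proved in Section \ref{sec:riesz} by means of Riesz products.

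Section \ref{sec:complete} proves Theorem \ref{th:complete} and does not use the factorization theorems. Section \ref{sec:minimal} combines the two parts to obtain Theorem \ref{th:minimal}, Corollary \ref{cor:classes} and Theorem \ref{th:unique}.

The last two sections contain the negative results. Section \ref{sec:failure} shows how to shrink an algebra norm along a square-zero ideal, which gives Theorems \ref{th:bonsall} and \ref{th:counter}\ref{it:zfc}. Section \ref{sec:linfty} treats $\ell_\infty$.

\section{Preliminaries and proofs of Theorems \ref{th:fact} and \ref{th:factL1}}\label{sec:prelim}

Scalars may be real or complex. We identify $C_0(K)^*$ with the space $\M(K)$ of finite Radon measures and write $\mu(f)=\int f\,d\mu$. For $F\subset\M(K)$, we put
\[
F_\perp=\{f\in C_0(K):\mu(f)=0\text{ for all }\mu\in F\}.
\]
The compactly supported continuous functions are denoted by $C_c(K)$, and $M_g$ is the operator of multiplication by $g$. The class of $T\in\B(X)$ in $\Q(X)$ is $[T]$, and we omit the brackets inside norms.

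We use the following classical facts.
\begin{enumerate}[label={\normalfont(F\arabic*)}]
\item\label{F1} $C_0(K)$ contains $c_0$ isometrically, and the identity on $c_0$ factors through every non-compact operator on $c_0$ (see \cite{AK}).
\item\label{F2} The product of two weakly compact operators on $C_0(K)$ is compact \cite{Gr}.
\item\label{F3} A non-scattered compact Hausdorff space maps continuously onto $[0,1]$ and carries a non-atomic Radon probability measure \cite{PS}.
\item\label{F4} If $X\cong X\oplus X$, then every homomorphism from $\B(X)$ into a Banach algebra is continuous \cite{Jo}. In that case the essential norm on $\Q(X)$ is maximal (see \cite[Section 2]{AL}).
\end{enumerate}

We first show that the essential norm is detected on every subspace of finite codimension.

\begin{lemma}\label{lem:detect}
Let $T:C_0(K)\to Y$ be non-compact and let $F\subset\M(K)$ be finite. Then there is a real-valued $f\in F_\perp$ with $\norm{f}\le1$ and $\norm{Tf}>\norm{T}_e/5$.
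\end{lemma}

\begin{proof}
We may assume that $F$ is a non-empty set of non-zero real measures. Put $\beta=\norm{T|_{F_\perp}}$ and $\lambda=\sum_{\mu\in F}|\mu|$. Since $C_0(K)/F_\perp$ is finite-dimensional, there is $C>0$ with $\dist(f,F_\perp)\le C\max_{\mu\in F}|\mu(f)|$ for all $f$.

Fix $\eta>0$. Approximate the densities $d\mu/d\lambda$ by simple functions and use inner regularity. This gives disjoint compact sets $L_1,\dots,L_s$ of positive $\lambda$-measure such that every $\mu\in F$ is within $\eta$ of the span of the measures $\mathbf 1_{L_i}\lambda$. Choose disjointly supported $g_i\in C_c(K)$ with $0\le g_i\le1$ and $g_i=1$ on $L_i$, and set
\[
Pf=\sum_{i=1}^s\Bigl(\frac1{\lambda(L_i)}\int_{L_i}f\,d\lambda\Bigr)g_i .
\]
Then $P$ is a finite-rank contraction and $P^*$ fixes each $\mathbf 1_{L_i}\lambda$. Hence $\norm{\mu-P^*\mu}\le2\eta$ for $\mu\in F$. If $\norm f\le1$, then $f-Pf$ has norm at most $2$ and lies within $3C\eta$ of an element of $F_\perp$. Therefore
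\[
\norm{T}_e\le\norm{T-TP}\le(2+3C\eta)\beta+3C\eta\norm{T}.
\]
Letting $\eta\to0$ gives $\beta\ge\norm T_e/2$. So some $h$ in the unit ball of $F_\perp$ satisfies $\norm{Th}>2\norm T_e/5$. Its real and imaginary parts belong to $F_\perp$, and one of them is the required function.
\end{proof}

Both factorization theorems follow from the next result, which is proved in Section \ref{sec:riesz}.

\begin{theorem}\label{th:measures}
Let $\mathcal H\subset\M(K)$ be bounded and let $\delta>0$. Suppose that, for every finite $F\subset\M(K)$, there are $\mu\in\mathcal H$ and a real-valued $f\in F_\perp$ with $\norm f\le1$ and $|\mu(f)|\ge\delta$. Then there are a sequence $(\mu_n)$ in $\mathcal H$, a scalar $c$ with $|c|\ge\delta$, and an operator $V_0:C(\Delta)\to C_0(K)$ with $\norm{V_0}\le2$ such that
\[
\norm{V_0^*\mu_n-c\,r_nm}\le2^{-n}\qquad(n\in\N).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:fact}]
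In case (a), put $\Lambda=B_{Y^*}$ and $\theta=1$. In case (b), let $\Lambda$ be a sequential $\theta$-norming set. By Lemma \ref{lem:detect}, Theorem \ref{th:measures} applies to $\mathcal H=T^*(\Lambda)$ and $\delta=\theta\norm T_e/5$. We obtain $c$, $V_0$ and $\mu_n=T^*y_n^*$ with $y_n^*\in\Lambda$. In case (a) let $n_k=k$. In case (b) choose $n_1<n_2<\cdots$ so that $(y^*_{n_k})$ is weak$^*$ convergent.

Define an isometry $J$ on $C(\Delta)$ by $(Jg)(s)=g(s_{n_2},s_{n_4},\dots)$. By independence of the coordinates,
\[
J^*(r_{n_{2k}}m)=r_km\quad\text{and}\quad J^*(r_{n_{2k-1}}m)=0 .
\]
Put $V=V_0J$ and
\[
Uy=c^{-1}\bigl(y^*_{n_{2k}}(y)-y^*_{n_{2k-1}}(y)\bigr)_{k=1}^\infty .
\]
Then $U$ takes values in $\ell_\infty$, and in $c_0$ in case (b). Moreover, $\norm U\norm V\le4/\delta$. The $k$th coordinate functional of $UTV-R$ is
\[
c^{-1}J^*\bigl(V_0^*\mu_{n_{2k}}-c\,r_{n_{2k}}m\bigr)-c^{-1}J^*\bigl(V_0^*\mu_{n_{2k-1}}-c\,r_{n_{2k-1}}m\bigr).
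\]
These functionals tend to zero in norm, so $UTV-R$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:factL1}]
Write $E=L_1(\mu)$. Recall that $E^*$ is isometric to $C(\Omega)$ for a compact space $\Omega$, and that there is a contractive projection $P$ of $E^{**}=\M(\Omega)$ onto $E$ (see \cite{La}). If $S:E^*\to Y^*$ is compact, then so is $PS^*|_Y$, and $\norm{T-PS^*|_Y}\le\norm{T^*-S}$. Thus $\norm T_e\le\norm{T^*}_e$.

Lemma \ref{lem:detect} for $T^*$ now shows that Theorem \ref{th:measures} applies to $\mathcal H=T(B_Y)\subset\M(\Omega)$ and $\delta=\norm T_e/5$. We obtain $c$, $V_0$ and $\mu_n=Ty_n$ with $y_n\in B_Y$. Let $\Pi:\M(\Delta)\to L_1(m)$ be the contraction that sends a measure to the density of its absolutely continuous part. Define $U=c^{-1}\Pi V_0^*|_E$ and $Ve_n=y_n$. Then $\norm U\norm V\le2/\delta$ and $\norm{(UTV-\rho)e_n}\to0$. Since its domain is $\ell_1$, the operator $UTV-\rho$ is compact.
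\end{proof}

\section{Proof of Theorem \ref{th:measures}}\label{sec:riesz}

For finite $A\subset\N$, let $w_A=\prod_{k\in A}r_k$ be the corresponding Walsh function. We shall choose functions $f_n$ and send $w_A$ to $f_A=\prod_{k\in A}f_k$ for $A\neq\emptyset$. Empty products are equal to $1$.

We need $\mu_n(f_A)$ to be negligible for every non-empty $A\ne\{n\}$. The delicate case is $\max A=n$, because $f_n$ and $\mu_n$ are chosen together. We deal with it by fixing a weak$^*$ limit of the products $f\mu$ before the recursion starts.

\begin{proof}[Proof of Theorem \ref{th:measures}]
For each finite $F\subset\M(K)$, choose a pair $(f^F,\mu^F)$ as in the hypothesis. Let $\mathcal U$ be an ultrafilter on the family of finite subsets of $\M(K)$ which contains $\{F:F\supset F_0\}$ for every finite $F_0$. Define
\[
\mu=\text{w}^*\text{-}\lim_{\mathcal U}\mu^F,\qquad
\nu=\text{w}^*\text{-}\lim_{\mathcal U}f^F\mu^F,\qquad
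c=\lim_{\mathcal U}\mu^F(f^F).
\]
Then $|c|\ge\delta$. We recursively select pairs $(f_n,\mu_n)$ among the $(f^F,\mu^F)$ so that:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{r1} $\mu(f_Bf_n)=\nu(f_Bf_n)=0$, and $\mu_k(f_Bf_n)=0$ for $k<n$, whenever $B\subset\{1,\dots,n-1\}$;
\item\label{r2} $|\mu_n(f_B)|\le4^{-n}$ and $|\mu_n(f_Bf_n)|\le4^{-n}$ whenever $\emptyset\ne B\subset\{1,\dots,n-1\}$;
\item\label{r3} $|\mu_n(f_n)-c|\le4^{-n}$.
\end{enumerate}
Suppose that the first $n-1$ pairs have been selected. Condition \ref{r1} holds as soon as $F$ contains the finitely many measures $f_B\mu$, $f_B\nu$ and $f_B\mu_k$. If $\emptyset\ne B\subset\{1,\dots,n-1\}$, then $f_B\in C_0(K)$, and \ref{r1} at step $\max B$ gives
\[
\lim_{\mathcal U}\mu^F(f_B)=\mu(f_B)=0,\qquad\lim_{\mathcal U}\mu^F(f_Bf^F)=\nu(f_B)=0 .
\]
Together with the definition of $c$, this shows that each of the finitely many requirements holds on a member of $\mathcal U$. So the recursion continues.

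For $t\in K$, let $\pi_t$ be the Riesz product $\prod_n(1+f_n(t)r_n)\,m$. In other words, $\pi_t$ is the probability measure on $\Delta$ under which the $r_n$ are independent with means $f_n(t)\in[-1,1]$. Set
\[
(V_0g)(t)=\int g\,d\pi_t-\int g\,dm\qquad(g\in C(\Delta),\ t\in K).
\]
This defines an operator of norm at most $2$ into $\ell_\infty(K)$, with $V_0w_\emptyset=0$ and $V_0w_A=f_A$ for $A\ne\emptyset$. The Walsh functions span a dense subspace of $C(\Delta)$, so $V_0$ takes values in $C_0(K)$.

Finally, consider $\sigma_n=V_0^*\mu_n-c\,r_nm$. We have $\sigma_n(w_\emptyset)=0$. If $\max A>n$, then $\sigma_n(w_A)=0$ by \ref{r1} at step $\max A$. For all other $A$, conditions \ref{r2} and \ref{r3} give $|\sigma_n(w_A)|\le4^{-n}$. A measure is determined by its Walsh coefficients, so
\[
\sigma_n=\sum_{A\subset\{1,\dots,n\}}\sigma_n(w_A)\,w_Am .
\]
It follows that $\norm{\sigma_n}\le2^n4^{-n}=2^{-n}$.
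\end{proof}

\section{Uniqueness of the complete norm}\label{sec:complete}

Let $(\A,\norm{\cdot})$ be a unital Banach algebra and let $\tn{\cdot}$ be another algebra norm on $\A$. Rickart's separating function \cite{Ri} is the seminorm
\[
d(a)=\inf\{\norm{a-b}+\tn{b}:b\in\A\}.
\]
It satisfies $d\le\norm{\cdot}$ and $d\le\tn{\cdot}$. Put $\mathcal N=\{a\in\A:d(a)=0\}$.

The next lemma collects standard tools of automatic continuity. Part (b) goes back to \cite{Ri,Cl}, and part (c) is a form of the gliding hump argument of Bade and Curtis \cite{BC}. We include proofs to make clear that $\tn{\cdot}$ need not be complete.

\begin{lemma}\label{lem:separating}
\leavevmode
\begin{enumerate}
\item There is $C\ge1$ such that $d(ab)\le Cd(a)d(b)$ for all $a,b\in\A$. In particular, $\mathcal N$ is an ideal.
\item $\mathcal N$ contains no non-zero idempotent.
\item Let $u_n,v_n\in\A$ satisfy $u_nv_n=v_nu_n=u_n$, and $u_nv_k=v_ku_n=0$ for $k\ne n$. Then $u_n\mathcal N=\mathcal Nu_n=\{0\}$ for all but finitely many $n$.
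\end{enumerate}
\end{lemma}

\begin{proof}
(a) The definition of $d$ gives $d(xa)\le\max\{\norm x,\tn x\}\,d(a)$. Hence the seminorms $x\mapsto d(xa)$ with $d(a)\le1$ are pointwise bounded. Each is continuous on $(\A,\norm\cdot)$, since $d(xa)\le\norm x\norm a$. The same holds for $x\mapsto d(ax)$. By the uniform boundedness principle and homogeneity, there is $C\ge1$ with
\[
d(xa)\le C\norm x\,d(a)\quad\text{and}\quad d(ax)\le C\norm x\,d(a)\qquad(a,x\in\A).
\]
If $a=a_1+a_2$ and $b=b_1+b_2$, then $ab=a_1b+a_2b_1+a_2b_2$, so
\begin{align*}
d(ab)&\le C\norm{a_1}d(b)+C\tn{a_2}\,\norm{b_1}+\tn{a_2}\,\tn{b_2}\\
&\le C(\norm{a_1}+\tn{a_2})(\norm{b_1}+\tn{b_2}).
\end{align*}
Taking infima proves (a).

(b) Let $r(x)=\lim_n\tn{x^n}^{1/n}$ be the spectral radius in the completion of $(\A,\tn\cdot)$. For real scalars, spectra are taken in the complexifications. The spectrum of $x$ in this completion is contained in its spectrum in $\A$, so $r(x)\le\norm x$.

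Suppose that $p\in\mathcal N$ is a non-zero idempotent. Choose $b_k$ with $\norm{p-b_k}\to0$ and $\tn{b_k}\to0$. Replacing $b_k$ by $pb_kp$, we may assume that $b_k$ commutes with $p$. The spectral radius is subadditive on commuting elements, so
\[
1=r(p)\le r(p-b_k)+r(b_k)\le\norm{p-b_k}+\tn{b_k}\to0,
\]
a contradiction.

(c) By symmetry, and by passing to a subsequence, it suffices to rule out that $u_n\mathcal N\ne\{0\}$ for every $n$. Fix $n$ and take $a\in\mathcal N$ with $u_na\ne0$. Choose $b_k$ with $\norm{a-b_k}\to0$ and $\tn{b_k}\to0$. Then $\tn{u_n(a-b_k)}\to\tn{u_na}>0$. Hence $x\mapsto\tn{u_nx}$ is unbounded on the unit ball of $(\A,\norm\cdot)$, and we can pick $x_n$ with
\[
\norm{v_nx_n}\le2^{-n}\quad\text{and}\quad\tn{u_nx_n}>n\tn{u_n}.
\]
The element $x=\sum_kv_kx_k$ satisfies $u_nx=u_nx_n$. Thus $\tn x>n$ for every $n$, which is impossible.
\end{proof}

In the Calkin algebra of $C_0(K)$, part (c) forces each element of $\mathcal N$ to be concentrated at finitely many points of $\widehat K$. We show that a non-compact operator of this kind factors the identity on $c_0$, whatever the space $K$.

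\begin{proposition}\label{prop:norm}
If $\A=\Q(C_0(K))$ with the essential norm, then $d$ is a norm.
\end{proposition}

\begin{proof}
Write $X=C_0(K)$, and suppose that $T\in\B(X)$ is non-compact with $[T]\in\mathcal N$. Call an open set $O\subset K$ \emph{good} if $M_gT$ and $TM_g$ are compact for every $g\in C_c(K)$ with support in $O$. Let $Z$ be the set of points that belong to no good set.

\emph{Step 1: $Z$ is finite.} Otherwise there are pairwise disjoint open sets $O_n$, $n\in\N$, each meeting $Z$. None of them is good, so there is $g_n\in C_c(K)$, supported in $O_n$, such that $M_{g_n}T$ or $TM_{g_n}$ is non-compact. Choose $h_n\in C_c(K)$, supported in $O_n$ and equal to $1$ on the support of $g_n$. Then $u_n=[M_{g_n}]$ and $v_n=[M_{h_n}]$ contradict Lemma \ref{lem:separating}(c).

Let $X_0=\{f\in X:f|_Z=0\}$. This subspace has finite codimension and is the closure of $C_c(K\setminus Z)$. A partition of unity, followed by approximation, shows that
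\begin{equation}\label{eq:local}
M_gT\text{ and }TM_g\text{ are compact for every }g\in X_0 .
\end{equation}

\emph{Step 2: a disjoint sequence.} Put $\delta=\frac12\norm{T|_{X_0}}_e>0$. We construct $f_n\in C_c(K\setminus Z)$ with $\norm{f_n}\le1$, $\norm{Tf_n}>\delta$ and $f_nf_k=0$ for $k\ne n$. Given $f_1,\dots,f_{n-1}$, choose $g\in C_c(K\setminus Z)$ with $0\le g\le1$ and $g=1$ on their supports. By \eqref{eq:local}, $\norm{(T-TM_g)|_{X_0}}\ge2\delta$. Hence we can take $f_n=(1-g)f$ for a suitable $f\in C_c(K\setminus Z)$ of norm at most $1$.

The formula $Ve_n=f_n$ defines a contraction $V:c_0\to X$. In particular, $(f_n)$ is weakly null.

\emph{Step 3: an idempotent in $\mathcal N$.} Choose $t_n\in K$ with $|(Tf_n)(t_n)|>\delta$. For $g\in X_0$, \eqref{eq:local} gives
\[
\delta|g(t_n)|\le\norm{M_gTf_n}\to0 .
\]
Let $P$ be a bounded projection of $X$ onto $X_0$. Then $Uf=((Pf)(t_n))_{n}$ defines an operator $U:X\to c_0$. Since $I-P$ has finite rank, $\norm{(I-P)Tf_n}\to0$. Therefore $\liminf_n\norm{UTVe_n}\ge\delta$, and $UTV$ is not compact.

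By \ref{F1}, there are $U':X\to c_0$ and $V':c_0\to X$ with $U'TV'=I_{c_0}$. Then $(V'U')T$ is a projection onto a copy of $c_0$. Its class is a non-zero idempotent in the ideal $\mathcal N$, contrary to Lemma \ref{lem:separating}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:complete}]
By Lemma \ref{lem:separating}(a) and Proposition \ref{prop:norm}, $q=Cd$ is an algebra norm with the stated bounds. A sequence that converges for both $\norm\cdot_e$ and $\tn\cdot$ converges to both limits for $q$, so the limits agree. If $\tn\cdot$ is complete, the closed graph theorem shows that it is equivalent to $\norm\cdot_e$.

Minimality always implies incompressibility. Conversely, if $\Q(C_0(K))$ is incompressible, then $q$ is equivalent to $\norm\cdot_e$, so $\tn\cdot$ dominates a multiple of $\norm\cdot_e$.
\end{proof}

\section{Minimality of the essential norm}\label{sec:minimal}

\begin{proof}[Proof of Theorem \ref{th:minimal}]
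The scattered case is \cite[Theorem 1.1]{Ac}, so assume that $C[0,1]$ is a quotient of $X=C_0(K)$. Restricting further to a Cantor set gives a surjection $Q:X\to C(\Delta)$. If $X$ has a sequential $\theta$-norming set, put $W=c_0$. Otherwise put $W=\ell_\infty$ and $\theta=1$. In both cases there is an isomorphic embedding $\iota:W\to X$, and $S=\iota RQ\in\B(X)$ is not compact.

Let $\tn\cdot$ be an algebra norm on $\Q(X)$, and take $q$ and $C$ from Theorem \ref{th:complete}. Given a non-compact $T\in\B(X)$, let $U:X\to W$ and $V:C(\Delta)\to X$ be as in Theorem \ref{th:fact}. Then $[S]=[\iota U][T][VQ]$, and so
\[
0<q(S)\le q(\iota U)\,q(T)\,q(VQ)\le\frac{20\,C^3\norm\iota\norm Q}{\theta}\cdot\frac{\tn T}{\norm T_e}.
\]
Since $S$, $\iota$ and $Q$ do not depend on $T$, the essential norm is minimal.
\end{proof}

A compact space is \emph{fragmentable} if it carries a metric such that every non-empty subset has non-empty relatively open subsets of arbitrarily small diameter. Here ``open'' refers to the original topology. The discrete metric fragments every scattered compact space. A compact space is \emph{Valdivia} if it embeds in some cube $[0,1]^\Gamma$ so that its countably supported points are dense in it.

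\begin{proof}[Proof of Corollary \ref{cor:classes}]
We recall why both classes have the following two well-known properties.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item There is a dense set $D\subset\widehat K$ such that every sequence in $D$ has a subsequence converging in $\widehat K$.
\item If $\widehat K$ is not scattered, then it contains a Cantor set.
\end{enumerate}

Suppose that $\widehat K$ is fragmentable. By regularity, for every non-empty closed $L$ and every $\varepsilon>0$ there is an open set $O$ meeting $L$ such that $L\cap\overline O$ has diameter less than $\varepsilon$. Apply this to the set $L$ of cluster points of a sequence. The terms lying in $O$ form a subsequence whose set of cluster points has diameter less than $\varepsilon$. A diagonal argument gives a subsequence with only one cluster point, which proves (i) with $D=\widehat K$. If $\widehat K$ has a non-empty perfect subset, the same observation yields a Cantor scheme of perfect compact sets whose diameters tend to zero. Every branch intersects in one point, and these points form a Cantor set. This proves (ii).

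Now suppose that $\widehat K$ is a continuous image of a Valdivia compact space, and let $D$ be the image of the countably supported points. Then $D$ is dense and its countable subsets have metrizable closures, which gives (i). If $\widehat K$ is not scattered, take a continuous surjection $\varphi:\widehat K\to[0,1]$ and a countable set $D_0\subset D$ with $\varphi(D_0)$ dense. The compact metrizable space $\overline{D_0}$ maps onto $[0,1]$. It is therefore uncountable and contains a Cantor set.

By (i), the evaluations at points of $D$ form a sequential $1$-norming set for $C_0(K)$, where evaluation at infinity is zero. If $K$ is not scattered, the Cantor set in (ii) can be shrunk so that it lies in $K$. Tietze's theorem then shows that $C(\Delta)$ is a quotient of $C_0(K)$, and $C(\Delta)\cong C[0,1]$ by Milutin's theorem (see \cite{AK}). Thus Theorem \ref{th:minimal} applies.
\end{proof}

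\begin{proof}[Proof of Theorem \ref{th:unique}]
If $K$ is compact and metrizable, then $C(K)\cong C(K)\oplus C(K)$ by the theorems of Milutin and of Bessaga and Pe{\l}czy\'nski \cite{BP}. The essential norm is maximal by \ref{F4} and minimal by Corollary \ref{cor:classes}.

Let $X=L_1(\mu)$. For $X=\ell_1(\Gamma)$, the result is due to Meyer \cite{Me} and Ware \cite[Section 6]{Wa}. In every other case, Maharam's decomposition (see \cite{La}) shows that $X\cong X\oplus X$ and that $X$ contains a complemented copy of $L_1(m)$. So there are an embedding $\iota:L_1(m)\to X$ and a surjection $Q:X\to\ell_1$, and $S=\iota\rho Q$ is not compact.

Let $\tn\cdot$ be an algebra norm on $\Q(X)$. By \ref{F4}, $\tn\cdot\le C\norm\cdot_e$ for some $C$. For non-compact $T$, Theorem \ref{th:factL1} gives $[S]=[\iota U][T][VQ]$, and hence
\[
0<\tn S\le10\,C^2\norm\iota\norm Q\,\frac{\tn T}{\norm T_e}.
\]
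Thus the two norms are equivalent.
\end{proof}

\section{Square-zero ideals and failure of minimality}\label{sec:failure}

\begin{lemma}\label{lem:shrink}
Let $(\A,\norm\cdot)$ be a normed algebra and let $\J_1\supset\J_2\supset\cdots$ be ideals with $\J_1^2=\{0\}$ and $\bigcap_n\overline{\J_n}=\{0\}$. Then there is an algebra norm $\tn\cdot\le\norm\cdot$ such that $\tn a\le2^{-n}\norm a$ for all $n\in\N$ and $a\in\J_n$.
\end{lemma}

\begin{proof}
Put $\J_0=\A$ and define
\[
\tn a=\inf\Bigl\{\sum_{n\ge0}2^{-n}\norm{a_n}:a=\sum_{n\ge0}a_n,\ a_n\in\J_n\Bigr\},
\]
where only finite sums are allowed. This seminorm satisfies the stated upper bounds. If $a=\sum a_n$ and $b=\sum b_n$ are such decompositions, then
\[
ab=a_0b_0+\sum_{n\ge1}(a_0b_n+a_nb_0),
\]
which gives $\tn{ab}\le\tn a\,\tn b$. Finally, $\dist(a,\J_{N+1})\le\sum_{n\le N}\norm{a_n}$ for every decomposition, so $\dist(a,\J_{N+1})\le2^N\tn a$. Hence $\tn a=0$ implies $a=0$.
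\end{proof}

We need a supply of weakly compact operators that are not compact. Note that if $\tau\in\M(K)$ is positive and an operator $G$ satisfies
\begin{equation}\label{eq:dominated}
\norm{Gf}\le\int|f|\,d\tau\qquad(f\in C_0(K)),
\end{equation}
then $G$ factors through $L_2(\tau)$ and so is weakly compact.

Fix an isometric embedding $\iota:c_0\to C_0(K)$. Given a non-atomic Radon probability measure $\nu$ on $K$, choose Borel functions $\xi_n:K\to\{-1,1\}$ which are orthonormal in $L_2(\nu)$, and put
\[
S_\nu f=\iota\Bigl(\Bigl(\int f\xi_n\,d\nu\Bigr)_{n=1}^\infty\Bigr).
\]
The operator $S_\nu$ satisfies \eqref{eq:dominated} with $\tau=\nu$. It is not compact, because $\norm{\xi_n\nu-\xi_k\nu}=1$ for $n\ne k$.

\begin{proof}[Proof of Theorem \ref{th:bonsall}]
That (a) implies (b) and (c) is shown in \cite[Theorem 1.5 and Section 8]{Ac}. Suppose that $K$ is not scattered. By \ref{F3} applied to $\widehat K$, the space $K$ carries a non-atomic Radon probability measure. Hence $\J=\mathscr W(C_0(K))/\mathscr K(C_0(K))$ is non-zero, while $\J^2=\{0\}$ by \ref{F2}.

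Fix $N\in\N$ and apply Lemma \ref{lem:shrink} with $\J_n=\J$ for $n\le N$ and $\J_n=\{0\}$ for $n>N$. Below any given algebra norm we obtain another one, which on $\J$ is at most $2^{-N}$ times the given norm. So (b) fails. Starting from the essential norm, the resulting identity maps are injective homomorphisms with no common lower bound. They all have norm one, since $\tn I\ge1=\norm I_e$. So (c) fails too.
\end{proof}

Both parts of Theorem \ref{th:counter} rest on the next criterion. In its statement, generated ideals are algebraic ideals, without closure.

\begin{proposition}\label{prop:criterion}
Let $(S_j)_{j=1}^\infty$ be weakly compact, non-compact operators on $C_0(K)$. Suppose that
\begin{equation}\label{eq:criterion}
\norm{T_1}_e\le\norm{T_1-T_2}_e
\end{equation}
whenever, for some $N\ge2$, $T_1$ belongs to the ideal generated by $\{S_j:j<N\}$ and $T_2$ to the ideal generated by $\{S_j:j\ge N\}$. Then the essential norm on $\Q(C_0(K))$ is not minimal.
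\end{proposition}

\begin{proof}
Let $\J_n$ be the ideal of $\Q(C_0(K))$ generated by $\{[S_j]:j\ge n\}$. These ideals are non-zero, and $\J_1^2=\{0\}$ by \ref{F2}. By Lemma \ref{lem:shrink}, it suffices to show that $\bigcap_n\overline{\J_n}=\{0\}$.

Let $a$ belong to this intersection and let $\eta>0$. Since $a\in\overline{\J_1}$, there are $N\ge2$ and $T_1$ in the ideal generated by $\{S_j:j<N\}$ with $\norm{a-[T_1]}_e<\eta$. Since $a\in\overline{\J_N}$, there is $T_2$ in the ideal generated by $\{S_j:j\ge N\}$ with $\norm{a-[T_2]}_e<\eta$. By \eqref{eq:criterion}, $\norm a_e<3\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}\ref{it:zfc}]
Extending work of Koszmider \cite{Ko}, Plebanek \cite{Pl} constructed in \textsf{ZFC} an infinite connected compact space $K$ such that every operator on $C(K)$ has the form $M_h+W$, with $h\in C(K)$ and $W$ weakly compact. The complex version follows from the real one by splitting an operator into real and imaginary parts. In particular, $VM_g-M_gV$ is weakly compact for all $V\in\B(C(K))$ and $g\in C(K)$.

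Choose pairwise disjoint non-empty open sets $O_j\subset K$, and let $L_j\subset O_j$ be the closure of a non-empty open set. Since $K$ has no isolated points, $L_j$ is not scattered. Thus it carries a non-atomic Radon probability measure $\nu_j$. Put $S_j=S_{\nu_j}$.

Let $N$, $T_1$ and $T_2$ be as in Proposition \ref{prop:criterion}. Take $g\in C(K)$ with $0\le g\le1$ which equals $1$ on $\bigcup_{j<N}L_j$ and vanishes outside $\bigcup_{j<N}O_j$. Then $S_jM_g=S_j$ for $j<N$, and $S_jM_g=0$ for $j\ge N$. By \ref{F2}, $[US_jVM_g]=[US_jM_gV]$ for all $U,V\in\B(C(K))$. Hence $[T_1]=[(T_1-T_2)M_g]$, and \eqref{eq:criterion} follows.
\end{proof}

\section{The Calkin algebra of $\ell_\infty$}\label{sec:linfty}

On $\ell_\infty=C(\beta\N)$ there are many operators, so \eqref{eq:criterion} has to come from the choice of the measures. We identify subsets of $\N=\{1,2,\dots\}$ with clopen subsets of $\beta\N$, and bounded finitely additive measures on $\N$ with Radon measures on $\beta\N$. For $A\subset\N$, let $P_A$ be multiplication by $\mathbf 1_A$. For $l\in A$, let $p_A(l)$ be the largest element of $A\cup\{0\}$ that is smaller than $l$.

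\begin{definition}
A finitely additive probability measure $\nu$ on the subsets of $\N$ is \emph{diagonalizing} if, for all sets $B_0\supset B_1\supset\cdots$, there is $A\subset\N$ such that $\nu(A)\ge\inf_n\nu(B_n)$ and $l\in B_{p_A(l)}$ for every $l\in A$.
\end{definition}

This is an analogue for measures of selectivity of ultrafilters. Selective measures are studied in \cite{BMMS}. The construction below is of a familiar kind, and we include it to have exactly the form we need.

\begin{lemma}\label{lem:CH}
Under \textsf{CH}, there is a diagonalizing measure which agrees with asymptotic density on arithmetic progressions.
\end{lemma}

\begin{proof}
We use the theorem of {\L}o\'s and Marczewski \cite{LM}: a finitely additive probability measure on an algebra of sets extends to the algebra generated by one more set $A$, in such a way that $A$ receives its outer measure.

Start with asymptotic density on the countable algebra generated by the finite sets and the arithmetic progressions. Enumerate the decreasing sequences of subsets of $\N$ in order type $\omega_1$. We treat them in turn, keeping the algebra countable and taking unions at limit stages.

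To treat $(B_n)_{n\ge0}$, first extend the current measure $\nu$ to a countable algebra $\mathfrak A$ containing every $B_n$. Put $c=\inf_n\nu(B_n)$. If $c=0$, take $A=\emptyset$. Otherwise, list as $(C_i)_{i\ge1}$ the members of $\mathfrak A$ that have infinite intersection with every $B_n$. Put $k_0=0$, choose $k_i\in C_i\cap B_{k_{i-1}}$ with $k_i>k_{i-1}$, and let $A=\{k_i:i\ge1\}$. Then $l\in B_{p_A(l)}$ for $l\in A$.

If $D\in\mathfrak A$ contains $A$, then $\N\setminus D$ is none of the $C_i$. Thus $B_n\setminus D$ is finite for some $n$, and $\nu(D)\ge c$. We can therefore adjoin $A$ to the algebra with $\nu(A)\ge c$.

Constant sequences occur in the enumeration, so the final measure is defined on all subsets of $\N$.
\end{proof}

The next lemma is a version of the subsequence splitting argument that originates with Kadec and Pe{\l}czy\'nski \cite{KP}. What we need in addition is that the subsequence has large measure.

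\begin{lemma}\label{lem:split}
Let $\nu$ be diagonalizing, let $(\lambda_k)_{k=1}^\infty$ be positive measures on $\beta\N$ of norm at most $1$, and let $0<\varepsilon<1/2$. Then there are a set $A\subset\N$ with $\nu(A)\ge1-2\varepsilon$, a positive $\tau\in\M(\beta\N)$, pairwise disjoint clopen sets $(E_k)_{k\in A}$ and Borel sets $(D_k)_{k\in A}$ such that
\[
\lambda_k(D_k)\le2\varepsilon\quad\text{and}\quad\lambda_k|_{\beta\N\setminus(E_k\cup D_k)}\le\tau\qquad(k\in A).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the Radon measure given on clopen sets by $\sigma(E)=\int\lambda_l(E)\,d\nu(l)$. Put $\mu=\sigma+\sum_k2^{-k}\lambda_k$, and let $u_k\ge0$ be a Borel density of $\lambda_k$ with respect to $\mu$. The function $t\mapsto\int\lambda_l(\{u_l>t\})\,d\nu(l)$ is non-increasing and non-negative. So there is $M>2/\varepsilon^2$ such that
\[
\int\lambda_l(\{M<u_l\le t\})\,d\nu(l)<\varepsilon^2\qquad(t\ge M).
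\]
By Markov's inequality, the decreasing sets
\[
B_n=\{l\in\N:\lambda_l(\{M<u_l\le2^nM\})<\varepsilon\}\qquad(n\ge0)
\]
have $\nu$-measure at least $1-\varepsilon$. Let $A_1$ be the set provided for them by the definition of a diagonalizing measure.

For $l\in A_1$, put $H_l=\{u_l>2^{p_{A_1}(l)}M\}$. Then $\lambda_l(\{u_l>M\}\setminus H_l)<\varepsilon$ and $\mu(H_l)\le2^{-p_{A_1}(l)}/M$. Since $p_{A_1}$ is injective, $\sum_{l\in A_1}\mu(H_l)\le2/M<\varepsilon^2$. By regularity, and because $\lambda_l\le2^l\mu$, we can approximate $H_l$ by clopen sets $G_l$ so closely that
\begin{equation}\label{eq:G}
\sum_{l\in A_1}\mu(G_l)<\varepsilon^2\quad\text{and}\quad\lambda_l(\{u_l>M\}\setminus G_l)<\varepsilon\quad(l\in A_1).
\end{equation}

It remains to make these sets disjoint. For every $n\ge0$,
\[
\int\sum_{k\in A_1,\,k\le n}\lambda_l(G_k)\,d\nu(l)=\sum_{k\in A_1,\,k\le n}\sigma(G_k)<\varepsilon^2 .
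\]
Hence the decreasing sets
\[
B_n'=\Bigl\{l\in A_1:\sum_{k\in A_1,\,k\le n}\lambda_l(G_k)<\varepsilon\Bigr\}
\]
have $\nu$-measure at least $1-2\varepsilon$. Diagonalizing again gives $A\subset A_1$ with $\nu(A)\ge1-2\varepsilon$ and $l\in B'_{p_A(l)}$ for $l\in A$. The clopen sets
\[
E_l=G_l\setminus\bigcup_{k\in A,\,k<l}G_k\qquad(l\in A)
\]
are pairwise disjoint and satisfy $\lambda_l(G_l\setminus E_l)<\varepsilon$. By \eqref{eq:G}, the conclusion holds with $D_l=\{u_l>M\}\setminus E_l$ and $\tau=M\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}\ref{it:ch}]
Let $\nu$ be given by Lemma \ref{lem:CH}. It is non-atomic on $\beta\N$, since the residue classes modulo $n$ partition $\beta\N$ into sets of measure $1/n$. The sets
\[
N_j=\{k\in\N:k\equiv2^{j-1}\pmod{2^j}\}\qquad(j\in\N)
\]
are pairwise disjoint, and $\nu(N_j)=2^{-j}$. Put $\nu_j=2^j\nu|_{N_j}$ and $S_j=S_{\nu_j}$. Then
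\begin{equation}\label{eq:Sj}
\norm{S_j}\le1,\qquad S_j=S_jP_{N_j},\qquad\norm{S_jP_D}\le2^j\nu(D)\quad(D\subset\N).
\end{equation}

We verify \eqref{eq:criterion}. Fix $N\ge2$ and write
\[
T_1=\sum_{i\in I_1}U_iS_{j_i}V_i,\qquad T_2=\sum_{i\in I_2}U_iS_{j_i}V_i ,
\]
where $I_1$ and $I_2$ are disjoint finite sets, $j_i<N$ on $I_1$, and $j_i\ge N$ on $I_2$. By moving scalars into the $U_i$, we may assume that $\sum_i\norm{V_i}\le1$.

Let $0<\varepsilon<1/2$, and apply Lemma \ref{lem:split} to $\lambda_k=\sum_i|V_i^*\delta_k|$. Define the subsets $B=\bigcup_{j<N}N_j$ and $C=\bigcup_{k\in A\cap B}(E_k\cap\N)$ of $\N$, and set
\[
W_i=\begin{cases}P_{A\cap B}V_i(I-P_C)&\text{if }i\in I_1,\\ P_{A\setminus B}V_iP_C&\text{if }i\in I_2.\end{cases}
\]
We have $E_k\subset C$ for $k\in A\cap B$, and $E_k\cap C=\emptyset$ for $k\in A\setminus B$. In both cases, therefore, $W_i^*\delta_k=0$ for $k\notin A$, and
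\[
|W_i^*\delta_k|\le\lambda_k|_{\beta\N\setminus E_k}\qquad(k\in A).
\]
Let $W_i'\in\B(\ell_\infty)$ be the operator whose $k$th coordinate functional is the restriction of $W_i^*\delta_k$ to $\beta\N\setminus D_k$ for $k\in A$, and zero for $k\notin A$. Then $\norm{W_i-W_i'}\le2\varepsilon$, and $W_i'$ satisfies \eqref{eq:dominated}. By \ref{F2}, $S_{j_i}W_i'$ is compact, so $\norm{S_{j_i}W_i}_e\le2\varepsilon$.

By \eqref{eq:Sj},
\begin{align*}
S_{j_i}V_i(I-P_C)&=S_{j_i}W_i+S_{j_i}P_{\N\setminus A}V_i(I-P_C)&&(i\in I_1),\\
S_{j_i}V_iP_C&=S_{j_i}W_i+S_{j_i}P_{\N\setminus A}V_iP_C&&(i\in I_2),
\end{align*}
and $\norm{S_{j_i}P_{\N\setminus A}}\le2^{j_i}\cdot2\varepsilon$. Summing over $i$, we obtain
\[
\norm{T_1(I-P_C)}_e+\norm{T_2P_C}_e\le\gamma\varepsilon,\quad\text{where }\gamma=2\sum_i(1+2^{j_i})\norm{U_i}.
\]
Since $T_1=(T_1-T_2)P_C+T_2P_C+T_1(I-P_C)$, it follows that
\[
\norm{T_1}_e\le\norm{T_1-T_2}_e+\gamma\varepsilon .
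\]
The constant $\gamma$ does not depend on $\varepsilon$, so \eqref{eq:criterion} holds. Proposition \ref{prop:criterion} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ac} A.~Acuaviva, \emph{Factorizations and minimality of the Calkin Algebra norm for $C(K)$-spaces}, J. London Math. Soc. \textbf{112} (2025), e70321; arXiv:2408.11132.

\bibitem{AN} A.~Acuaviva and A.~B.~Nasseri, \emph{Quantifying (non-)weak compactness of operators on $AL$- and $C(K)$-spaces}, Proc. Edinburgh Math. Soc. \textbf{69} (2026), 1088--1143; arXiv:2508.21543.

\bibitem{AK} F.~Albiac and N.~J.~Kalton, \emph{Topics in Banach space theory}, Springer, 2006.

\bibitem{AL} M.~Arnott and N.~J.~Laustsen, \emph{Uniqueness of algebra norm on quotients of the algebra of bounded operators on a Banach space}, arXiv:2308.11586.

\bibitem{BC} W.~G.~Bade and P.~C.~Curtis, Jr., \emph{Homomorphisms of commutative Banach algebras}, Amer. J. Math. \textbf{82} (1960), 589--608.

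\bibitem{BP} C.~Bessaga and A.~Pe{\l}czy\'nski, \emph{Spaces of continuous functions (IV)}, Studia Math. \textbf{19} (1960), 53--62.

\bibitem{BMMS} P.~Borodulin-Nadzieja, A.~Mart\'inez-Celis, A.~Morawski and J.~\'Swierczy\'nska, \emph{On the Rudin--Blass ordering of measures}, arXiv:2504.14678.

\bibitem{CCN} N.~Caro-Montoya, L.~M.~Casta\~no-Mar\'in and D.~N\'u\~nez-Alarc\'on, \emph{Duality of the weak essential norm on spaces of continuous functions}, arXiv:2612.00483.

\bibitem{Cl} S.~B.~Cleveland, \emph{Homomorphisms of non-commutative $*$-algebras}, Pacific J. Math. \textbf{13} (1963), 1097--1109.

\bibitem{CF} W.~Cuellar Carrera and V.~Ferenczi, \emph{On complex structures and uniqueness of algebra norms in Banach spaces}, arXiv:2602.05045.

\bibitem{Gr} A.~Grothendieck, \emph{Sur les applications lin\'eaires faiblement compactes d'espaces du type $C(K)$}, Canad. J. Math. \textbf{5} (1953), 129--173.

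\bibitem{Jo} B.~E.~Johnson, \emph{Continuity of homomorphisms of algebras of operators}, J. London Math. Soc. \textbf{42} (1967), 537--541.

\bibitem{JPS} W.~B.~Johnson, G.~Pisier and G.~Schechtman, \emph{Ideals in $L(L_1)$}, Math. Ann. \textbf{376} (2020), 693--705; arXiv:1811.06571.

\bibitem{KP} M.~I.~Kadec and A.~Pe{\l}czy\'nski, \emph{Bases, lacunary sequences and complemented subspaces in the spaces $L_p$}, Studia Math. \textbf{21} (1962), 161--176.

\bibitem{Ko} P.~Koszmider, \emph{Banach spaces of continuous functions with few operators}, Math. Ann. \textbf{330} (2004), 151--183.

\bibitem{La} H.~E.~Lacey, \emph{The isometric theory of classical Banach spaces}, Springer, 1974.

\bibitem{LM} J.~{\L}o\'s and E.~Marczewski, \emph{Extensions of measure}, Fund. Math. \textbf{36} (1949), 267--276.

\bibitem{Me} M.~J.~Meyer, \emph{On a topological property of certain Calkin algebras}, Bull. London Math. Soc. \textbf{24} (1992), 591--598.

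\bibitem{PS} A.~Pe{\l}czy\'nski and Z.~Semadeni, \emph{Spaces of continuous functions (III)}, Studia Math. \textbf{18} (1959), 211--222.

\bibitem{Pl} G.~Plebanek, \emph{A construction of a Banach space $C(K)$ with few operators}, Topology Appl. \textbf{143} (2004), 217--239.

\bibitem{Ri} C.~E.~Rickart, \emph{The uniqueness of norm problem in Banach algebras}, Ann. of Math. \textbf{51} (1950), 615--628.

\bibitem{Sk} R.~Skillicorn, \emph{The uniqueness-of-norm problem for Calkin algebras}, arXiv:1507.08118.

\bibitem{Wa} G.~K.~Ware, \emph{Uniqueness of norm properties of Calkin algebras}, PhD thesis, Australian National University, 2014.

\end{thebibliography}

\end{document}
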